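# Directed kernel graphs reach their diffusion limit at logarithmic degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-symmetric local kernel, or a directed $k$-nearest-neighbour graph, defines a non-reversible Markov chain on $n$ random points of a closed $d$-manifold. Convergence of this chain to a diffusion has been known for degrees $k\gg n^{2/(d+2)}(\log n)^{d/(d+2)}$. We prove it for $k\gg\log n$ when $d\ge3$, and for $k\gg\log^3n$ when $d=2$. In the same range we prove convergence of the complex eigenvalues, and uniform convergence of the eigenvectors and of the stationary distribution. Hence the sampling density and the geodesic distance can be recovered, up to scale, from an unweighted nearest-neighbour graph of such degree.

## 1. Results

Let $M\subset\mathbb R^{d'}$ be a smooth compact connected manifold without boundary, of dimension $d\ge2$. Let $x_1,x_2,\dots$ be independent samples from a smooth density $\rho>0$ on $M$. We consider two Markov matrices $P_n$ on $\{x_1,\dots,x_n\}$, both with zero diagonal.

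**(K) Nearest neighbours.** The chain jumps to one of the $k$ nearest other points in Euclidean distance, chosen uniformly. Put $h=(k/n)^{1/d}$ and, with $v_d$ the volume of the unit ball,
$$\mathcal L=\frac{(v_d\rho)^{-2/d}}{2(d+2)}\big(\Delta_M+2\nabla\log\rho\cdot\nabla\big).$$

**(L) Local kernels.** The chain jumps from $x$ to $y$ with probability proportional to $K_h(x,y)=\mathcal K(x,(y-x)/h,h)$. Here $\mathcal K\ge0$ is smooth and compactly supported on $M\times\mathbb R^{d'}\times[0,1]$, with $\mathcal K(x,0,0)>0$ and $\mathcal K(x,z,0)=\mathcal K(x,-z,0)$. Put $k=nh^d$ and
$$\mathcal Lf(x)=\lim_{h\to0}h^{-2}\left(\frac{\int K_h(x,y)f(y)\rho(y)\,dy}{\int K_h(x,y)\rho(y)\,dy}-f(x)\right).$$
This is the generator of Berry and Sauer [3], with their $\epsilon=h^2$. The class contains their prototypical kernels with a compactly supported profile, $\mathcal K=\Phi(|A(x)^{-1/2}(z-h\mathbf b(x))|^2)$. So $\mathcal L$ can have any smooth drift and any smooth positive definite diffusion tensor.

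In both cases $\mathcal L$ is elliptic and has a unique invariant probability density $\varpi$, which is smooth and positive. Write $\mathcal L_n=(P_n-1)/h^2$.

**Theorem.** *Suppose that $h\to0$, and that $k/\log n\to\infty$ if $d\ge3$, or $k/\log^3n\to\infty$ if $d=2$. In both models the following hold almost surely.*

**(a) Dynamics.** *For all $f\in C(M)$ and $t_0<\infty$,*
$$\sup_{t\le t_0}\max_{i\le n}\big|P_n^{\lfloor t/h^2\rfloor}f(x_i)-e^{t\mathcal L}f(x_i)\big|\to0 .$$
*If the starting points converge, the chain with time step $h^2$ converges in law to the diffusion generated by $\mathcal L$.*

**(b) Spectrum.** *Let $\mathcal O\subset\mathbb C$ be a bounded open set whose boundary misses the spectrum of $\mathcal L$. For large $n$, $\mathcal L_n$ and $\mathcal L$ have the same number of eigenvalues in $\mathcal O$, counted with algebraic multiplicity. The gap between the corresponding sums of generalized eigenspaces tends to zero in the maximum norm on the sample.*

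**(c) Stationary distribution.** *For large $n$, $P_n$ is irreducible, and its stationary distribution satisfies*
$$\max_{i\le n}\big|n\pi_n(x_i)-\varpi(x_i)/\rho(x_i)\big|\to0 .$$

**Corollary.** *In model (K), $(n\pi_n(x_i))^{d/(d+2)}-c\rho(x_i)\to0$ uniformly. If each edge leaving $x_i$ is given length $h(n\pi_n(x_i))^{-1/(d+2)}$, then shortest-path distances converge uniformly to $c'$ times geodesic distance. Here $c,c'>0$ depend only on $M$ and $\rho$.*

### Previous results

Berry and Sauer identify $\mathcal L$ by letting first $n\to\infty$ and then $h\to0$. To my knowledge, all joint limit theorems for these directed graphs require
$$nh^{d+2}\gg\log n,\qquad\text{that is,}\qquad k\gg n^{2/(d+2)}(\log n)^{d/(d+2)}.$$

- Ting, Huang and Jordan [13] prove pointwise convergence of the generators.
- Von Luxburg and Alamgir [10] asked whether $\rho$ can be recovered from the unweighted nearest-neighbour graph. Hashimoto, Sun and Jaakkola [9] prove convergence of the walk and weak convergence of $\pi_n$, and introduce the estimators in the Corollary. Their pointwise conclusions assume an equicontinuity property of $n\pi_n$, which they conjecture. They observe numerically that $k\approx\log n$ seems to suffice.
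- Bonis [4] bounds the Wasserstein error of $\pi_n$ on the flat torus by $C(h^{-1}\sqrt{\log n/k}+h)$, and remarks that this is probably suboptimal.
- Yuan, Calder and Osting [15] prove uniform convergence of PageRank, with teleportation, for kernels with drift.

For symmetric weights, spectral convergence near the connectivity threshold is known by variational methods [6, 8]. These methods rely on reversibility.

The theorem lowers the required degree from a power of $n$ to a logarithm. It also removes the equicontinuity hypothesis of [9] for these models, and it gives non-self-adjoint spectral convergence. For $d\ge3$ the degree condition in (c) cannot be weakened in general. Indeed, for a symmetric kernel $\pi_n$ is proportional to the degree, and degrees do not concentrate uniformly when $k=O(\log n)$ (cf. [11]).

I do not treat boundaries, which [9] allows, or $d=1$. I prove no rates, and I do not claim that $\log^3n$ is optimal for $d=2$.

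### Method

One step has random drift of order $hk^{-1/2}$, while the drift we want is of order $h^2$. So $\mathcal L_nf$ diverges when $nh^{d+2}\to0$, and pointwise consistency is of no use.

We instead remove the randomness one scale at a time. This strategy, and the use of symmetry to control the mean drift, come from the work of Bricmont–Kupiainen [5] and Sznitman–Zeitouni [12] on stationary isotropic environments in $d\ge3$. Our disorder tends to zero, so we have no traps. However, our environment has no exact symmetry, and the mean drift per step must be found to accuracy $o(h^2)$. The main new tool is a norm that measures approximate symmetry under geodesic reflections and is stable under products and changes of scale.

## 2. Preliminaries

Let $\omega$ be a Poisson process of intensity $n\rho\,dx$. *Negligible* means $O(n^{-A})$ for every $A$. We will construct events with negligible complements along which the theorem holds deterministically. Since $\mathbb P(|\omega|=n)\gtrsim n^{-1/2}$, conditioning and Borel–Cantelli then give the theorem. Constants do not depend on $n$ or on the scale, and $n$ is always large.

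Put
$$\delta=k^{-1/2},\qquad\Lambda=\sqrt{k\log n},\qquad\gamma=2^{1-d/2}.$$
By hypothesis we can choose $p$ with $p/\log n\to\infty$ such that, for $J=O(\log n)$,
$$J/\Lambda\to0,\qquad\Lambda\delta^2\sum_{j\le J}\gamma^{2j}\to0,\qquad\sqrt p\,\delta\sum_{j\le J}\gamma^j\to0.\tag{1}$$

Operators are kernels acting on bounded Borel functions on $M$. The symbol $\|\cdot\|$ denotes the supremum norm, the total variation norm, or the associated operator norm. A random operator $A$ has *range* $R$ if each row $A(x,\cdot)$ is supported in the geodesic ball $B(x,R)$ and depends only on $\omega\cap B(x,R)$. Ranges add under composition.

A *series* is a family $(A_R)_{R\in h\mathbb N}$ in which $A_R$ has range $R$. Series are added and multiplied like power series.

### Reflections

Fix a small $r_0>0$. For $o\in M$ let $\sigma(\exp_oz)=\exp_o(-z)$ on $B(o,2r_0)$. Normal coordinates show that on $B(o,s)$,
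$$|\sigma x-\sigma y|=(1+O(s^2))|x-y|,\qquad\sigma_*(\rho\,dx)=(1+O(s))\rho\,dx.\tag{2}$$

Let $\omega_c$ be Poisson with intensity $n\min(\rho\,dx,\sigma_*(\rho\,dx))$ on $B(o,2r_0)$. Add independent Poisson processes $\omega_e,\tilde\omega_e$ so that
$$\omega=\omega_c\cup\omega_e,\qquad\tilde\omega=\sigma\omega_c\cup\tilde\omega_e$$
both have intensity $n\rho$. We call the points of $\omega_e$ and $\sigma\tilde\omega_e$ *extra*. Their intensity in $B(o,s)$ is $O(ns)$.

The *reflection* of $A$ is $A^og=\big(A(\tilde\omega)(g\circ\sigma)\big)\circ\sigma$. It is defined at $x$ when $\operatorname{dist}(x,o)+R\le r_0$. Reflection commutes with products and expectations.

Let $X$ be a Hilbert-valued linear function of $A$, and let $X^o$ be the same function of $A^o$. Write $X^\flat=\mathbb E[X\mid\omega_c]$ and define the seminorms
$$\operatorname{dev}X=\big\|\mathbb E[\,|X-X^\flat|^2\mid\omega_c]^{1/2}\big\|_{L^4},\qquad\operatorname{asy}X=\|(X-X^o)^\flat\|_{L^2}.$$
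We also use the subgaussian norm $\|X\|_{\psi_2}=\sup_{a\ge2}a^{-1/2}\|X\|_{L^a}$.

### A reference operator

Let $\kappa_x$ be the following even probability density on $T_xM$. In (K) it is uniform on the ball of radius $(v_d\rho(x))^{-1/d}$. In (L) it is proportional to $\mathcal K(x,\cdot,0)$. Then
$$\mathcal L=\Delta+\beta\cdot\nabla,$$
where $\beta$ is smooth and $\Delta$ is the Laplacian of the metric $\hat g$ whose inverse is half the covariance of $\kappa_x$.

We use the standard semiclassical functional calculus [16, §14.3], together with finite propagation speed for the wave equation.

**(FC)** Let $f$ range over a bounded set of even Schwartz functions, and let $0<\ell\le1$. In charts, the kernel of $f(\ell\sqrt{-\Delta})$ is
$$\ell^{-d}\big[\check f_x((y-x)/\ell)+\ell\,r(x,y)\big].$$
Here $\check f_x$ is the inverse Fourier transform of $f(|\cdot|_{\hat g(x)})$, and all derivatives $(\ell\partial)^\alpha r$ are uniformly bounded and rapidly decreasing in $\operatorname{dist}(x,y)/\ell$. If $\hat f$ is supported in $[-a,a]$, the operator has range $O(a\ell)$.

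The function $\check f_x$ is even and depends smoothly on $x$. Hence on $B(o,s)$, with $s\ge\ell$, the difference between this kernel and its reflection satisfies the same derivative bounds as the kernel, with an extra factor $s$.

Let $q$ be the characteristic function of an even $C_c^\infty$ probability density on $\mathbb R$ with variance $2$. Put $Q=q(h\sqrt{-\Delta})$. Then $Q1=1$, $Q$ has range $O(h)$, and
$$\|h^{-2}(Q-1)\psi-\Delta\psi\|\lesssim h\big(\|\nabla\psi\|+\|\nabla^2\psi\|+\|\nabla^3\psi\|\big).\tag{3}$$
To see (3), apply the spectral theorem to a cut-off quadratic Taylor polynomial of $\psi$, and apply (FC) to the remainder.

## 3. One step of the chain

We extend the chain to all of $M$ and give it a deterministic range. For $y\ne x$, let $w(x,y)$ be the probability of a jump from $x$ to $y$ in the configuration $\omega\cup\{x,y\}$, modified by a cutoff:

- in (K), set $w=0$ if $|x-y|>C_0h$, and break ties by a fixed order;
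- in (L), replace the normalizing sum by its maximum with $k/C_0$.

Here $C_0$ is a large constant. Set $w(x,x)=0$ and
$$Pg(x)=g(x)+\sum_{y\in\omega}w(x,y)(g(y)-g(x)),\qquad\bar P=\mathbb EP,\qquad D=P-\bar P.$$
Then $P$ is Markov, has range $O(h)$, and $w\lesssim1/k$. Adding a point to $\omega$ changes $P$ by $O(1/k)$ in norm. Adding the point $x$ does not change the row $P(x,\cdot)$.

Let $\mathfrak B=\{g:\|g\|\le1,\ \operatorname{Lip}g\le1/h\}$.

**Lemma 1.** *There is an event $\Omega$ with negligible complement such that the following hold uniformly.*

**(a)** *On $\Omega$, the cutoff does not affect $P$, even with $C_0/2$ in place of $C_0$, and every ball of radius $h$ contains $O(k)$ points. For some $\eta\to0$ and all $y=\exp_x(hz)\ne x$,*
$$\inf_{B(z,\eta)}\kappa_x-\eta\le k\rho(x)w(x,y)\le\sup_{B(z,\eta)}\kappa_x+\eta.\tag{4}$$
*On $\Omega$, the quantities*
$$\sup_{g\in\mathfrak B}\|Dg\|,\quad\|DP\|,\quad\|D\bar P\|,\quad\|DQ\|,\quad\sup_x\int|w-\mathbb Ew|(x,y)\,n\rho(y)\,dy$$
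*are $o(1)$. In the coordinate $z$, $\bar P(x,\cdot)$ is within $o(1)$ of $\kappa_x$ in total variation.*

**(b)** $\int\operatorname{Var}(w(x,y))^{1/2}\,n\rho(y)\,dy\lesssim\delta$.

**(c)** $\|h^{-2}(\bar P-1)\psi-\mathcal L\psi\|\lesssim(\delta^2+h)(\|\nabla\psi\|+\|\nabla^2\psi\|)+h\|\nabla^3\psi\|$.

**(d)** *Let $\operatorname{dist}(y,o)+Ch\le s\le r_0$, where $Ch$ is the range of $P$. If $\omega,\tilde\omega\in\Omega$, then*
$$\|P(y,\cdot)-P^o(y,\cdot)\|\lesssim s+N/k+\xi(y).$$
*Here $N$ counts the extra points within $O(h)$ of $y$, the variable $\xi(y)\ge0$ depends only on $\omega\setminus\{y\}$, and $\|\xi(y)\|_{L^2}\lesssim s(\delta+s)$. In particular, $\|\bar P(y,\cdot)-\bar P^o(y,\cdot)\|\lesssim s$.*

*Proof.* (a) Partition $M$ into cells of diameter $O(\eta h)$ and volume $\gtrsim(\eta h)^d$, where $\eta\to0$ and $\eta^{d+2}k/\log n\to\infty$. Let $\Omega$ be the event that every cell count is within a factor $1\pm\eta$ of its mean. Its complement is negligible by Chernoff's bound.

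On $\Omega$, the $k$-th neighbour of $x$ is at distance $(1+o(1))h(v_d\rho(x))^{-1/d}$, and the normalizing sum in (L) is $1+o(1)$ times its mean. This gives (4) after enlarging $\eta$. Riemann sums then give the assertions about $Dg$, $w-\mathbb Ew$ and $\bar P$.

They also give $\|A(x,\cdot)-A(x',\cdot)\|\lesssim\operatorname{dist}(x,x')/h+o(1)$ for $A=P,\bar P$, and (FC) gives this for $A=Q$. So for $\|g\|\le1$ and fixed $\epsilon>0$, $Ag$ is within $\epsilon+o(1)$ of $C_\epsilon\mathfrak B$. Hence $\|DA\|=o(1)$.

(b) In (L) the normalizing sum has variance $O(k)$, so $\operatorname{Var}(w)^{1/2}\lesssim\delta/k$.

In (K), let $t$ be the $n\rho$-mass of the Euclidean ball centred at $x$ with $y$ on its boundary. Within the cutoff, $kw$ is Bernoulli with parameter $F(t)=\mathbb P(\mathrm{Poisson}(t)<k)$. The integral is at most $k^{-1}\int_0^\infty\sqrt{F(1-F)}\,dt\lesssim\delta$.

(c) In (K), condition on the distance $r$ to the $(k+1)$-th neighbour. The $k$ nearest points are then independent samples from $\rho$ restricted to the ball of radius $r$. Its mass $nv_d\rho(x)r^d(1+O(r))$ has the Gamma$(k+1)$ law, up to a negligible event. Thus $\mathbb Er^2=h^2(v_d\rho)^{-2/d}(1+O(\delta^2+h))$, and Taylor expansion gives the claim.

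In (L), let $S=\sum_{y\in\omega}K_h(x,y)$. By Mecke's formula, $\bar P(x,\cdot)$ has density $n\rho K_h(1+f_x(K_h))/\mathbb ES$, apart from a negligible atom, where
$$f_x(t)=\mathbb E\frac{\mathbb ES}{\max(t+S,k/C_0)}-1.$$
On bounded intervals, $f_x$ and its Lipschitz constant are $O(1/k)$. Also $K_h(x,\exp_xhz)$ is even in $z$ up to $O(h)$. So $f_x$ changes the first and second moments by $O(h^2/k)$, and Taylor expansion applies again.

(d) Changing the extra points costs $O(N/k)$. It remains to compare the original and reflected rules on the same configuration $\omega$. In (L), evenness gives $K_h(\sigma y,\sigma y')=K_h(y,y')+O(s)$, and we take $\xi=0$.

In (K), let $t_1<t_2<\cdots$ be the $n\rho$-masses of the balls about $y$ through its successive neighbours. They form a unit-rate Poisson process on $[0,n]$. By (2), the two rows differ by at most a constant times
$$\xi(y)=k^{-1}\#\{i\ne k:|t_i-t_k|\le Cks^2\}.$$
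The gaps are independent exponentials, so this count is dominated by a Poisson variable of mean $2Cks^2$. This gives the $L^2$ bound. The last assertion follows since $\mathbb EN\lesssim ks$. ∎

For a random function $F$ with $|F|\le1$, Mecke's formula gives, up to a negligible error,
$$\mathbb E\,DF(x)=\int\Big(\mathbb E\big[w(x,y)F(y;\omega\cup\{y\})\big]-\mathbb Ew(x,y)\,\mathbb EF(y)\Big)n\rho(y)\,dy.\tag{5}$$
Suppose that $\operatorname{Var}F(y)\lesssim\delta^2$ and that adding a point changes $F$ by $O(1/k)$. Then Lemma 1(b) gives
$$\mathbb E[PF]=\bar P\,\mathbb EF+O(\delta^2).\tag{6}$$

## 4. Scales and the deterministic part

Let $T$ be a large perfect square, fixed in Lemma 2. Put $\tau=Th^2$, $\ell_j=2^j\sqrt\tau$, and
$$U=P^T-Q^T,\qquad V=U/\tau,\qquad H=(1-Q^T)/\tau.$$
Thus $H-V=(1-P^T)/\tau$. Define $\bar U,\bar V$ in the same way with $\bar P$ in place of $P$. Set
$$G_j=\tau\sum_{0\le m<4^j}Q^{Tm},\qquad\Gamma_j=G_{j+1}-G_j,\qquad S_j=Q^{T4^j}.$$
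Then $G_0=\tau$ and $HG_j=G_jH=1-S_j$. Our aim is to control the effective perturbation at scale $\ell_j$,
$$V_j=V(1-G_jV)^{-1}.$$

We first write $\Gamma_j$ as a series, using the wave equation as in [2]. For $T4^j\le t\le T4^{j+1}$,
$$Q^t=\int\cos(u\ell_j\sqrt{-\Delta})\,\nu_t(u)\,du,$$
where $\nu_t$ has Fourier transform $q(\lambda h/\ell_j)^t$. This transform decreases rapidly on the strip $|\operatorname{Im}\lambda|\le2$, uniformly in $t,j,T$. Indeed, for each $a$ one has $|q(\lambda+i\theta)|\le e^{C\theta^2}(1+c_a\lambda^2)^{-a}$ for real $\lambda$ and $|\theta|\le2$.

So every derivative of $\nu_t$ is $O(e^{-2|u|})$. A smooth even partition of unity in $u$ now gives
$$\Gamma_j=\sum_{r\ge1}\Gamma_{j,r},\qquad\Gamma_{j,r}=\ell_j^2e^{-r}f_{j,r}(\ell_j\sqrt{-\Delta}).\tag{7}$$
Here $\Gamma_{j,r}$ has range $Cr\ell_j$, and the $f_{j,r}$ lie in a bounded set of even Schwartz functions that does not depend on $T$. Likewise, (FC) applies uniformly to $S_j$ at scale $\ell_j$.

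Write $\mathcal N(\psi)=\|\nabla\psi\|+(\delta^2+h)\|\nabla^2\psi\|+h\|\nabla^3\psi\|$.

**Lemma 2.** *One can fix $T$, $\ell_*>0$ and $b>0$ so that the following hold. Let $J$ be the last index with $\ell_J\le\ell_*$.*

**(a)** *$\|\bar U\|\le\frac12$, and $\|U^2\|\le\frac14$ on $\Omega$.*

**(b)** *For $j\le J$, $\|\bar VG_j\|\le\frac12$. The terms $A_R$ of the series $\bar V_j=\sum_{r\ge0}(\bar VG_j)^r\bar V$ satisfy $A_R1=0$ and*
$$\|A_R\psi\|\le c_R\,\mathcal N(\psi),$$
$$|(A_R-A_R^o)\psi(x)|\le c_R\big(\Lambda s\,\mathcal N(\psi)+\|\nabla\psi\|+s\|\nabla^2\psi\|\big)$$
*for $s=\operatorname{dist}(x,o)+R\le r_0$, where $\sum_Re^{4bR/\ell_j}c_R\lesssim1$.*

*Proof.* In this proof $C_1$ denotes constants independent of $T$.

(a) The local central limit theorem gives
$$\epsilon_t:=\sup_x\|\kappa_x^{*t}-\check q_x^{*t}\|_{L^1}\to0\qquad(t\to\infty).\tag{8}$$
Indeed, after rescaling, both terms converge in $L^1$ to the same Gaussian. The convergence is uniform in $x$ because the $\kappa_x$ are uniformly bounded, with uniformly bounded supports.

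Lemma 1(a) and (FC) give $\|\bar U\|\le\epsilon_T+o(1)$ and $\|U\|\le C_1$. Moreover,
$$U^2=\bar UU+\sum_{a<T}P^aD\bar P^{T-1-a}U,$$
and the sum is $o(1)$ on $\Omega$. So (a) holds for large $T$.

(b) We have
$$\bar V=T^{-1}\sum_{a<T}\bar P^a\,h^{-2}(\bar P-Q)\,Q^{T-1-a}.\tag{9}$$
By (3) and Lemma 1(c), $\|h^{-2}(\bar P-Q)\psi\|\le C_1\mathcal N(\psi)$. The same estimates give, for smooth $f$,
$$\bar Vf=\beta\cdot\nabla f+O_f(\delta^2+h).\tag{10}$$
Apply (10) to cut-off Taylor polynomials of $\psi$ at $x$, of degrees two and one respectively. Bound the remainders using $\|\bar U\|\lesssim1$ and $\|\bar U(x,\cdot)-\bar U^o(x,\cdot)\|\lesssim s$. This gives
$$\|\bar V\psi\|\lesssim\mathcal N(\psi),\qquad|(\bar V-\bar V^o)\psi(x)|\lesssim\|\nabla\psi\|+s\|\nabla^2\psi\|.\tag{11}$$

For a deterministic operator of range $R$ put
$$\|A\|'=\|A\|+\sup_{x,o}\frac{\|A(x,\cdot)-A^o(x,\cdot)\|}{\Lambda(\operatorname{dist}(x,o)+R)}.$$
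This norm is submultiplicative.

For $a<T$, the operator $Q^a\Gamma_{i,r}$ again has the form (7), uniformly in $T$. So (9) gives
$$\|\bar V\Gamma_{i,r}\|\le C_1e^{-r}\big(\ell_i+\delta^2+h+2^{-i}T^{-1/2}\big).$$
By (11) and (FC), the second term of $\|\bar V\Gamma_{i,r}\|'$ is $O(r^Ce^{-r}/\Lambda)$.

Take $b$ small, depending on $T$. The sum of $e^{4bR/\ell_j}\|\cdot\|'$ over the terms of $\bar VG_j=\bar U+\sum_{i<j}\bar V\Gamma_i$ is then at most
$$C_1(\epsilon_T+T^{-1/2}+\ell_*)+o(1).$$
Here we used (1) and $Jh\to0$. Choose $T$ and $\ell_*$ to make this less than $\frac12$. Sum the geometric series and apply (11) to its last factor $\bar V$. ∎

From now on constants may depend on $T$. We may still decrease $b$.

## 5. The first scale

Let $U_*$ be $U^2$ with each row radially retracted onto the total variation ball of radius $\frac14$. This retraction is $2$-Lipschitz, and $U_*=U^2$ on $\Omega$. Put
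$$W_r=U_*^r(U+U^2),\qquad\bar W_r=\bar U^{2r}(\bar U+\bar U^2),\qquad Z_0=\tau^{-1}\sum_{r\ge0}(W_r-\bar W_r).$$
The $r$-th term kills constants and has range $R_r=O((r+1)h)$. On $\Omega$ we have $V_0=\bar V_0+Z_0$.

**Lemma 3.** *Let $g\in\mathfrak B$, $X=(W_r-\bar W_r)g(x)$, and $\operatorname{dist}(x,o)+R_r\le s\le1/\Lambda$. Uniformly in all parameters:*

**(a)** *$\|X-\mathbb EX\|_{\psi_2}\lesssim2^{-r}\delta$ and $|\mathbb EX|\lesssim2^{-r}\delta^2$. These bounds hold for all $r$ and $x$.*

**(b)** *$\operatorname{dev}X\lesssim2^{-r}\delta\sqrt{\Lambda s}$ and $\operatorname{asy}X\lesssim2^{-r}s$.*

**(c)** *$|\mathbb EX-\mathbb EX^o|\le o(1)\,2^{-r}s$.*

*Proof.* Let $c_r$ denote quantities of the form $C(r+1)^C4^{-r}$. We prove (a) and (b) with $c_r$ in place of $2^{-r}$.

(a) We use Wu's inequality [14]. If adding a point changes a Poisson functional by at most $\theta$, and the integral of the squared change against the intensity is at most $\alpha^2$, then
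$$\mathbb P(|X-\mathbb EX|>t)\le2\exp\Big(-\frac t{2\theta}\log\big(1+\theta t/\alpha^2\big)\Big).$$
Here we can take $\theta=c_r/k$ and $\alpha^2=C\theta^2(r+1)^dk$. Since $|X|\lesssim4^{-r}$, only $t\lesssim\alpha^2/\theta$ matters, and the subgaussian bound follows.

The same argument applies to $W_rg$, or to $g$, preceded by at most $2T$ factors $P,Q$. Repeated use of (6) therefore gives $\mathbb EW_0g=\bar W_0g+O(\delta^2)$ and
$$\mathbb EW_{r+1}g=\bar U^2\,\mathbb EW_rg+O(c_r\delta^2).$$
Since $\|\bar U^2\|\le\frac14$, the bound on the mean follows.

(b) Let $N$ count the extra points within $O(R_r)$ of $x$. It is Poisson, independent of $\omega_c$, with mean $O((r+1)^dks)$. We have $|X(\omega)-X(\omega_c)|\le c_rN/k$. Hence
$$(\operatorname{dev}X)^2\le c_r^2(s/k+s^2)\lesssim c_r^2\delta^2\Lambda s,$$
using $s\le1/\Lambda$ and $\Lambda^2\ge k$.

Next suppose $\omega,\tilde\omega\in\Omega$, and expand $W_r-W_r^o$ by changing one factor $P$ or $Q$ at a time. The part to the left of the changed factor is $U^{2a}$ times boundedly many factors $P,Q$. Its row at $x$ is dominated in absolute value by $C4^{-a}\lambda$, where
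$$\lambda=\delta_x+k^{-1}\sum_{y\in\omega}\delta_y+h^{-d}dy\quad\text{on }B(x,R_r).$$
The part to the right has norm $O(4^{a-r})$. The difference $\bar W_r-\bar W^o_r$ contributes at most $c_rs$. So Lemma 1(d) gives
$$|X-X^o|\le c_r\Big(s+N/k+\int\xi\,d\lambda\Big).$$
Cauchy–Schwarz, Mecke's formula and $s\le\delta$ give
$$\Big\|1_\Omega\int\xi\,d\lambda\Big\|_{L^2}\lesssim(r+1)^Cs\delta.\tag{12}$$
Conditioning on $\omega_c$ proves $\operatorname{asy}X\le c_rs$. The exceptional event contributes negligibly, since $s\ge h\ge n^{-1/d}$.

(c) By the last bound, it suffices to treat each fixed $r$. Replace $U_*$ by $U^2$, at negligible cost, and expand $W_r$ into words in the letters $\bar P,Q,D$. The words without $D$ sum to $\bar W_r$. Words with exactly one $D$ have mean zero.

For a word with at least two $D$'s, the difference from its reflection is a sum of terms $A(K-K^o)(A')^og(x)$, where $K$ is a letter. As above, on the good event such a term is at most
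$$C\|A\|\,\|(A')^og\|\,(s+N/k)+C\int\xi\,d\lambda .$$
The last integral contributes $o(s)$ to the mean, by (12), and $s+N/k$ has mean $O(s)$. By Lemma 1(a), $\|(A')^og\|=o(1)$ if $A'$ contains a $D$. Also $\|A\|=o(1)$ if $A$ contains a $D$ that is not its last letter.

The only remaining case is $K=D$ and $A=A''D$, with $A',A''$ deterministic. Since $\mathbb ED=0$, it suffices to show that $\mathbb E\,DF=o(s)$ for $F=(P-P^o)g'$, where $g'$ is bounded and deterministic.

Adding $y$ to $\omega_c$ or to $\omega_e$ does not change $F(y)$. So (5) gives, up to a negligible error,
$$|\mathbb E\,DF(x')|\le\mathbb E\int|w-\mathbb Ew|(x',y)\,|F(y)|\,n\rho(y)\,dy.$$
By Lemma 1(a), (b) and (d), this is at most $o(1)\,\mathbb E(s+N/k)+O(s\delta^2)=o(s)$. ∎

## 6. A norm that measures approximate symmetry

Let $\mathcal H_j$ be the Sobolev space with norm
$$\|\psi\|_{\mathcal H_j}^2=\ell_j^{-d}\sum_{a\le d+4}\ell_j^{2a}\|\nabla^a\psi\|_{L^2}^2 .$$
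Then $\ell_j^a\|\nabla^a\psi\|\lesssim\|\psi\|_{\mathcal H_j}$ for $a\le3$. For $\varphi,\psi\in\mathcal H_j$ with $\varphi$ supported in $B(x,\ell_j)$, define
$$[A]_{j,x}(\varphi,\psi)=\ell_j^{2-d}\int\varphi\,A\psi .$$
We regard this as a vector in the Hilbert space of Hilbert–Schmidt forms, with norm $|\cdot|$. It is an integral of rank-one forms, so
$$|[A]_{j,x}|\lesssim\ell_j^{2-d}\int_{B(x,\ell_j)}\|A(z,\cdot)\|_{\mathcal H_j^*}\,dz.\tag{13}$$

Let $A$ have range $R$. With $X=[A]_{j,x}$ and $s=\operatorname{dist}(x,o)+R+\ell_j$, define
$$[\![A]\!]_j=\sup_x\|X\|_{\psi_2}+\sup_{x,o:\ s\le r_0}\left(\frac{\operatorname{dev}X}{\sqrt{\Lambda s}}+\frac{\operatorname{asy}X}{\Lambda s}\right),$$
$$[\![A]\!]_j^\infty=\sup_x\|X\|_{L^\infty},\qquad[\![A]\!]_j^*=[\![A]\!]_j+p^{-1/2}[\![A]\!]_j^\infty .$$
For a series put $[\![A]\!]_{j,c}=\sum_Re^{cR/\ell_j}[\![A_R]\!]_j$, and similarly for the other two norms.

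We use three simple facts.

1. Composing the arguments of a form with deterministic bounded linear maps multiplies each seminorm by at most the product of their norms. In particular, we may cut $\psi$ off outside $B(x,R+2\ell_j)$, and we do so without comment.
2. Up to a constant, $X^o$ satisfies the same bounds as $X$ in $\psi_2$, in $L^a$ and for $\operatorname{dev}$. To see this, change variables by $\sigma$, split $\varphi\circ\sigma$ into $O(1)$ pieces, and note that $(\tilde\omega,\sigma\omega_c)$ has the law of $(\omega,\omega_c)$.
3. Consequently, when $\Lambda s\ge1$, the last two terms of the norm are bounded by a constant times the first. We only need to estimate them when $\Lambda s\le1$.

Put $\mu_j=2^{-j}+\ell_j+1/\Lambda$. By (1), $\sum_{j\le J}\mu_j\lesssim1$. Lemma 2 and (13) give
$$[\![\bar V_{j+1}]\!]_{j,2b}\lesssim\mu_j\qquad(j<J).\tag{14}$$
For small $b$, Lemma 3 gives
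$$[\![Z_0-\mathbb EZ_0]\!]_{0,2b}\lesssim\delta,\qquad[\![\mathbb EZ_0]\!]_{0,2b}=o(1/\Lambda).\tag{15}$$
To obtain (15), take a partition of unity at scale $\ell_0$ and expand in Fourier series in charts. On $B(z,R)$ this writes $\psi=\sum_\alpha c_\alpha(\psi)g_\alpha$, with fixed $g_\alpha\in\mathfrak B$ and $\sum\|c_\alpha\|_{\mathcal H_0^*}\lesssim(1+R/\ell_0)^d$. Apply (13) and Lemma 3 to each term, using $1/\Lambda\le\delta$ and $\delta^2=o(1/\Lambda)$.

Below, $(\theta_a)$ is a smooth partition of unity at the scale $\ell$ in use. Its supports lie in balls $B(y_a,\ell)$ with bounded overlap.

**Lemma 4 (products).** *Let $A$ have range $R$, let $A''=A\Gamma_{j,r}A'$, and put $c=Ce^{-r}(r+R/\ell_j)^C$. Then*
$$[\![A'']\!]_j^\infty\le c\,[\![A]\!]_j^\infty[\![A']\!]_j^\infty,\qquad[\![A'']\!]_j^*\le c\sqrt p\,[\![A]\!]_j^*[\![A']\!]_j^*,$$
$$[\![\mathbb EA'']\!]_j\le c\,[\![A]\!]_j[\![A']\!]_j .$$
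*The factor $\sqrt p$ can be omitted if $A$ or $A'$ is deterministic.*

*Proof.* Insert $\sum_a\theta_a$ after $\Gamma_{j,r}$. Then $[A'']_{j,x}$ is a sum of $O((r+R/\ell_j)^d)$ terms. Each contracts $X=[A]_{j,x}$ and $Y=[A']_{j,y_a}$ with the tensor $\ell_j^{d-2}\Gamma_{j,r}(z,y)\theta_a(y)\in\mathcal H_j\otimes\mathcal H_j$.

By (FC), this tensor has norm $O(r^Ce^{-r})$, and reflection changes it by $O(sr^Ce^{-r})$. That change is within the claimed bounds. The parameters $s$ for $X$ and $Y$ are at most a constant times the parameter for $A''$.

It therefore suffices to consider a fixed bounded bilinear product $XY$. We have $\|XY\|_{\psi_2}\lesssim\|X\|_{L^\infty}\|Y\|_{\psi_2}$. The identity $XY-X^\flat Y^\flat=(X-X^\flat)Y+X^\flat(Y-Y^\flat)$ gives
$$\operatorname{dev}(XY)\lesssim\|Y\|_{L^\infty}\operatorname{dev}X+\|X\|_{L^\infty}\operatorname{dev}Y.$$
Conditional Cauchy–Schwarz gives
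$$\|(XY)^\flat-X^\flat Y^\flat\|_{L^2}\lesssim\operatorname{dev}X\,\operatorname{dev}Y\lesssim\Lambda s\,[\![A]\!]_j[\![A']\!]_j,$$
and the same holds for $X^oY^o$. Finally,
$$X^\flat Y^\flat-X^{o\flat}Y^{o\flat}=(X-X^o)^\flat\,Y^\flat+X^{o\flat}\,(Y-Y^o)^\flat .$$
Bound each term by $L^2\times L^\infty$ to estimate $\operatorname{asy}(XY)$. Bound it by $L^2\times L^2$ to estimate $|\mathbb EXY-\mathbb EX^oY^o|$. If one factor is deterministic, its $\operatorname{dev}$ vanishes, and we put that factor in $L^\infty$ throughout. ∎

**Lemma 5 (change of scale).** *Let $A$ have range $R$, with $A1=0$. Let $i\le j\le J$ and write $\langle R\rangle=1+R/\ell_i$.*

**(a)** *If $\mathbb EA=0$, then $[\![A]\!]_j\lesssim\langle R\rangle^C\gamma^{j-i}[\![A]\!]_i$.*

**(b)** *If $A$ is deterministic, then $[\![A]\!]_j\lesssim\langle R\rangle^C\,\dfrac{1+\Lambda\ell_j}{1+\Lambda\ell_i}\,[\![A]\!]_i$.*

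*Proof.* Normalize $[\![A]\!]_i=1$ and put $\varrho=\ell_i/\ell_j$. In this proof, implicit constants may contain powers of $\langle R\rangle$.

After cutting off near $y$, the maps $\psi\mapsto\psi$ and $\psi\mapsto\psi-\psi(y)$ from $\mathcal H_j$ to $\mathcal H_i$ have norms $O(1)$ and $O(\varrho)$. If $R+\ell_i\le r_0$, put $\lambda_y=\langle\nabla\psi(y),\exp_y^{-1}(\cdot)\rangle$. Then $\psi\mapsto\psi-\psi(y)-\lambda_y$ has norm $O(\varrho^2)$. To check these bounds, use the supremum estimates for derivatives of order at most two. The top derivative gains $\varrho^{d/2+4}$, and intermediate orders follow by interpolation on balls of radius $\ell_i$.

(a) A partition of unity at scale $\ell_i$ gives
$$[A]_{j,x}(\varphi,\psi)=\varrho^{d-2}\sum_a[A]_{i,y_a}\big(\theta_a\varphi,\psi-\psi(y_a)\big).\tag{16}$$
The same identity holds for $A^o$. There are $O(\varrho^{-d})$ terms $X_a$, each the image of $[A]_{i,y_a}$ under a map of norm $O(\varrho^{d-1})$.

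Split the indices into $O(\langle R\rangle^d)$ classes in which the points $y_a$ are $C(R+\ell_i)$-separated. Within a class, the pairs $(X_a,X_a^o)$ depend on $(\omega_c,\omega_e,\sigma\tilde\omega_e)$ in disjoint sets. Thus their conditional variances add. The variables $(X_a-X_a^o)^\flat$ are independent and centred, so their squared $L^2$ norms add.

Also $\|\sum X_a\|_{\psi_2}^2\lesssim\sum\|X_a\|_{\psi_2}^2$. This reduces to the scalar case by symmetrization, since $\mathbb E|\sum\pm X_a|^{2m}\le\mathbb E(\sum\pm|X_a|)^{2m}$ for independent random signs.

All three seminorms therefore gain the factor $\varrho^{d-1}\varrho^{-d/2}=\gamma^{j-i}$.

(b) The triangle inequality in (16) gives $[\![A]\!]_j\lesssim\varrho^{-1}$. This suffices if $\Lambda(R+\ell_i)\ge1$. Assume now that $\Lambda(R+\ell_i)<1$.

We first record a cancellation. Let $\varphi',\psi'$ be test functions for $[A]_{i,y}$ of norm $O(1)$. Suppose that, under reflection about $y$, $\varphi'$ is even and $\psi'$ is odd, up to $O(\ell_i)$ in $\mathcal H_i$. A change of variables gives
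$$[A^y]_{i,y}(\varphi',\psi')=-[A]_{i,y}(\varphi',\psi')+O(\ell_i).$$
The bound on $\operatorname{asy}$ with $o=y$ then gives
$$|[A]_{i,y}(\varphi',\psi')|\lesssim\Lambda\ell_i.\tag{17}$$

Let $\chi_y=\chi(\operatorname{dist}(y,\cdot)/\ell_i)$ be a smooth nonnegative radial bump supported in $B(y,\ell_i/2)$. The function $\ell_i^{-d}\int\chi_y\,dy$ is bounded below and has uniformly bounded derivatives. Let $\Phi$ be $\varphi$ divided by this function. Then
$$[A]_{j,x}(\varphi,\psi)=\varrho^{-2}\ell_j^{-d}\int_{B(x,2\ell_j)}[A]_{i,y}\big(\chi_y\Phi,\psi-\psi(y)\big)\,dy,$$
and likewise for $A^o$.

Replace $\Phi$ by $\Phi(y)$, and $\psi-\psi(y)$ by $\lambda_y$. The errors are images of $[A]_{i,y}$ under maps of norm $O(\varrho^2)$, so they contribute $O(1)$ to $[\![A]\!]_j$.

By (17), the remaining integrand $\Phi(y)[A]_{i,y}(\chi_y,\lambda_y)$ is a form of norm $O(\Lambda\ell_i\varrho)$. The same is true with $A^o$ in place of $A$. Indeed, in normal coordinates at $y$ and $\sigma y$, the map $\sigma$ is linear up to quadratic terms. So the transported test functions satisfy the hypotheses of (17) at $\sigma y$.

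The main terms for $A$ and $A^o$ are therefore both $O(\Lambda\ell_j)$. Their difference is $O(\Lambda s)$, since $s\ge\ell_j$. Hence $[\![A]\!]_j\lesssim1+\Lambda\ell_j$. ∎

### Clipping

Lemma 4 needs almost sure bounds, which we obtain by a local truncation. For a centred operator $A$ of range $R$, write $\langle R\rangle=1+R/\ell_j$ and put
$$A^\sharp=\sum_a\theta_a\,\mathbf 1\Big\{|[A]_{j,y_a}|\le\sqrt p\,\langle R\rangle[\![A]\!]_j\Big\}\,A.$$
This operator has range $R+2\ell_j$, and it kills constants if $A$ does. Each indicator vanishes with probability at most $2e^{-cp\langle R\rangle^2}$. The sum of these probabilities over $a$, $R\in h\mathbb N$ and $j\le J$ is negligible.

Only $O(1)$ indices contribute to $[A^\sharp]_{j,x}$. The $L^4$ norms of $[A^\sharp-A]_{j,x}$ and of its reflection are negligible multiples of $[\![A]\!]_j$. Since $s\ge n^{-1/d}$, it follows that
$$[\![A^\sharp]\!]_j^*\lesssim\langle R\rangle[\![A]\!]_j,\qquad[\![\mathbb EA^\sharp]\!]_j\lesssim n^{-1}[\![A]\!]_j.\tag{18}$$
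Series are clipped term by term.

## 7. Induction over scales

We define series $Z_j$ and $Y_j$ recursively. Given $Z_j$, put $\hat Z_j=\mathbb EZ_j+(Z_j-\mathbb EZ_j)^\sharp$. With $\tilde\Gamma_j=\Gamma_j+\Gamma_j\bar V_{j+1}\Gamma_j$, set
$$Y_j=(1+\bar V_{j+1}\Gamma_j)\,\hat Z_j\sum_{r\ge0}(\tilde\Gamma_j\hat Z_j)^r\,(1+\Gamma_j\bar V_{j+1})-\hat Z_j,\qquad Z_{j+1}=Z_j+Y_j.\tag{19}$$
Each range receives finitely many terms, and every term kills constants. Let
$$m_j=[\![\mathbb EZ_j]\!]_{j,2b},\qquad z_j=[\![Z_j-\mathbb EZ_j]\!]_{j,2b}.$$

**Proposition 6.** *Uniformly for $j\le J$, we have $z_j\lesssim\gamma^j\delta$ and $m_j=o(1)(\ell_j+1/\Lambda)$.*

*Proof.* The series $Y_i$ is a sum of words in the letters $\bar V_{i+1}$, $\mathbb EZ_i$ and $(Z_i-\mathbb EZ_i)^\sharp$, separated by factors $\Gamma_i$. Each word has at least two letters, and no two letters $\bar V_{i+1}$ are adjacent.

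Suppose $m_i+\sqrt p\,z_i\le c_0$, for a small constant $c_0$. We claim that
$$\begin{aligned}[\![Y_i-\mathbb EY_i]\!]_{i,3b/2}&\lesssim(\mu_i+m_i+\sqrt p\,z_i)\,z_i,\\ [\![\mathbb EY_i]\!]_{i,3b/2}&\lesssim(\mu_i+m_i)\,m_i+z_i^2+n^{-1}z_i.\end{aligned}\tag{20}$$

Build each word from right to left using Lemma 4, (14) and (18). The polynomial loss in Lemma 4 involves only the ranges of the left factor and of $\Gamma_{i,r}$. So one fixed decrease of the exponent $2b$ absorbs these losses for words of every length, at the cost of a constant per letter. The sum over words converges if $c_0$ is small.

Deterministic words do not contribute to the first line of (20), and that line follows. In the second line, deterministic words contribute $O((\mu_i+m_i)m_i)$. Words with one random letter contribute $O(n^{-1}z_i)$, by (18). Split every other word just after its first random letter, and apply the bound for $\mathbb EA''$ in Lemma 4, decreasing the exponent once more. These words contribute $O(z_i^2)$. This proves (20).

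Now assume inductively that $\sum_{i<j}(m_i+\sqrt p\,z_i)\le c_0$. Apply Lemma 5 to each term of $Z_j=Z_0+\sum_{i<j}Y_i$, going directly from scale $i$ to scale $j$. Since $2b/\ell_j\le b/\ell_i$, the spare exponential weight absorbs $\langle R\rangle^C$. By (15) and (20),
$$\gamma^{-j}z_j\lesssim\delta+\sum_{i<j}(\mu_i+m_i+\sqrt p\,z_i)\,\gamma^{-i}z_i.$$
The discrete Gronwall inequality gives $z_j\lesssim\gamma^j\delta$.

In the same way, $u_j=m_j/(1+\Lambda\ell_j)$ satisfies
$$u_j\lesssim o(1/\Lambda)+\delta^2\sum_{i<j}\gamma^{2i}+\sum_{i<j}(\mu_i+m_i)\,u_i.$$
By (1) and Gronwall, $u_j=o(1/\Lambda)$. These bounds are uniform in $j$. Using (1) again, they give $\sum_{i\le j}(m_i+\sqrt p\,z_i)=o(1)$, which closes the induction. ∎

Let $\Omega^*$ be the event that $\Omega$ holds and no clipping occurs at any scale $j\le J$. Its complement is negligible. **From now on we work on $\Omega^*$.**

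We claim that $1-G_jV$ is invertible, and that $V_j=\bar V_j+Z_j$ as a form on smooth functions. For $j=0$ this was noted in Section 5.

Assume it for $j$, and write $Z=V_j-\bar V_j$. Lemma 2 gives $(1-\Gamma_j\bar V_j)^{-1}=1+\Gamma_j\bar V_{j+1}$, so
$$1-G_{j+1}V=(1-\Gamma_jV_j)(1-G_jV),\qquad1-\Gamma_jV_j=(1-\Gamma_j\bar V_j)(1-\tilde\Gamma_jZ).$$
The product $(\tilde\Gamma_jZ)^r\tilde\Gamma_j$ begins and ends with the smooth kernel $\Gamma_j$. By Lemma 4, its operator norm decays geometrically in $r$. Hence $1-\tilde\Gamma_jZ$ is invertible. The resolvent identity
$$V_{j+1}-\bar V_{j+1}=(1-\bar V_j\Gamma_j)^{-1}Z\,(1-\Gamma_jV_j)^{-1}$$
is then exactly (19). This proves the claim.

Put $a_j=\mu_j+m_j+\sqrt p\,z_j$ and $|\psi|_j=\max_{a\le d+4}\ell_j^a\|\nabla^a\psi\|$. The norms $|\cdot|_j$ increase with $j$. Proposition 6 and (1) give
$$\sum_{i\le j\le i'}a_j\lesssim2^{-i}+\ell_{i'}+o(1).\tag{21}$$

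The series $\bar V_{j+1}+\hat Z_j+Y_j$ represents $V_{j+1}$ and has $[\![\cdot]\!]^\infty_{j,b}\lesssim a_j$. Its terms kill constants. Together with (7), this gives
$$|\Gamma_jV_{j+1}\psi|_j\lesssim a_j2^{j-i}|\psi|_i\quad(i\ge j),\qquad|\varphi V_{j+1}\Gamma_j|_j\lesssim a_j|\varphi|_j.\tag{22}$$
Here $\varphi A$ denotes the density of the measure $\int\varphi(x)A(x,\cdot)\,dx$.

## 8. Proof of the theorem

Fix $0<\epsilon\le\ell_*$, and let $I$ be the last index with $\ell_I\le\epsilon$. Constants below do not depend on $\epsilon$, but $o(1)$ terms may.

### Correctors

Let
$$E_j=(1-G_jV)^{-1}=1+G_jV_j,\qquad L_j=(1-VG_j)^{-1}.$$
Then $E_0=L_0=(1-U)^{-1}$ has bounded norm, and
$$E_{j+1}=E_j(1+\Gamma_jV_{j+1}),\qquad L_{j+1}=(1+V_{j+1}\Gamma_j)L_j.$$
By (21) and (22), $\|E_j\psi\|+\|E_{j+1}\psi\|\lesssim|\psi|_j$. We also have
$$E_I\psi-\psi=E_0U\psi+\sum_{j<I}E_j\Gamma_jV_{j+1}\psi,\qquad\|U\psi\|\lesssim h\|\nabla\psi\|.$$
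Since $\sum_{j<I}a_j2^{j-I}\lesssim\epsilon+o(1)$, this gives
$$\|E_I\psi-\psi\|\lesssim(\epsilon+o(1))\,|\psi|_I.\tag{23}$$

Next let $\|f\|\le1$. Let $\alpha_j$ be the supremum of $\ell_j^{-d}|\int\varphi L_jf|$ over all $\varphi$ supported in a ball of radius $\ell_j$ with $|\varphi|_j\le1$. By (7), $|\Gamma_jL_jf|_j\lesssim\ell_j^2\alpha_j$.

Expand $L_j=L_0+\sum_{i<j}V_{i+1}\Gamma_iL_i$, and partition $\varphi$ at scale $\ell_i$ in the $i$-th term. This gives $\alpha_j\lesssim1+\sum_{i<j}a_i\alpha_i$, so $\alpha_j\lesssim1$. Since $E_{j+1}G_{j+1}-E_jG_j=E_{j+1}\Gamma_jL_j$, we conclude that
$$\|E_IG_I\|\lesssim\epsilon^2.\tag{24}$$

### Part (a)

For smooth $f$ put $f_n=E_If$. Since $VE_I=V_I$ and $HG_I=1-S_I$,
$$(H-V)f_n=Hf-S_IV_If.$$
We have $Hf\to-\Delta f$ uniformly. By Proposition 6, $\|S_IZ_If\|\lesssim_f\epsilon^{-2}(m_I+\sqrt p\,z_I)=o(1)$.

Let $g=\beta\cdot\nabla f$. By the spectral theorem, $G_Ig$ and $S_Ig-g$ are $O_f(\epsilon^2)$ in $C^3$. Hence (10), (11) and Lemma 2 give
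$$\bar V_If=(1-\bar VG_I)^{-1}\bar Vf=g+O_f(\epsilon^2)+o(1).$$
Together with (23),
$$\|f_n-f\|+\|\tau^{-1}(P^T-1)f_n-\mathcal Lf\|\lesssim_f\epsilon+o(1).$$
Letting $\epsilon\to0$ sufficiently slowly, we obtain functions $f_n$ for which the left side tends to zero.

By the Trotter–Kurtz theorem [7, Theorem 1.6.5], the existence of such $f_n$ for every $f$ in the core $C^\infty(M)$ implies $P^{T\lfloor t/\tau\rfloor}f\to e^{t\mathcal L}f$. The convergence holds for every continuous $f$, uniformly on $M$ and on bounded time intervals. This convergence to a Feller semigroup implies convergence of the paths [7, Theorem 4.2.12]. The intermediate steps move the chain by only $O(h)$, so (a) follows.

### Part (b)

Let $\mathcal R_n=(1-h^{-2}(P-1))^{-1}$ and $\mathcal R=(1-\mathcal L)^{-1}$, acting on bounded Borel functions. The operator $\mathcal R$ is compact, with values in $C(M)$. Also
$$\mathcal R_n=h^2\sum_{t\ge0}(1+h^2)^{-t-1}P^t.$$
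So $\|\mathcal R_n\|\le1$, and (a) gives $\mathcal R_nf\to\mathcal Rf$ for continuous $f$.

Let $u=\mathcal R_nf$ with $\|f\|\le1$. Then $\|(P-1)u\|\le2h^2$, so $\|(H-V)u\|\le2$. Apply (23) and (24) to the identity
$$u=E_IS_Iu+E_IG_I(H-V)u.$$
Since $|S_Iu|_I\lesssim1$, we obtain $\|u-S_Iu\|\lesssim\epsilon+o(1)$.

By Arzelà–Ascoli, every sequence $\mathcal R_nf_n$ with $\|f_n\|\le1$ has a subsequence that converges uniformly to a continuous function. Therefore
$$\|(\mathcal R_n-\mathcal R)\mathcal R_n\|\to0,\qquad\|(\mathcal R_n-\mathcal R)\mathcal R\|\to0 .$$

For a bounded sequence of operators, these two conditions are called $\nu$-convergence. They have the following consequences [1, Chapter 2]. Every compact subset of the resolvent set of $\mathcal R$ eventually lies in that of $\mathcal R_n$. The Riesz projections around any nonzero isolated eigenvalue of finite multiplicity eventually have the same rank, and their ranges converge in gap.

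Now apply the map $\lambda\mapsto(1-\lambda)^{-1}$. The rows of $P$ are supported on the sample, so restriction identifies its generalized eigenspaces for nonzero eigenvalues with those of $P_n$. The sample becomes dense in $M$, and (b) follows.

### Part (c)

Let $\pi$ be any stationary distribution of $P$. By (a), every weak limit of $\pi$ is invariant for $e^{t\mathcal L}$. Hence $\pi\to\varpi\,dx$ weakly.

Let $\varphi_j$ be the density of $\pi S_j$. From $\pi(H-V)G_j=0$ we get $\pi(1-VG_j)=\varphi_j\,dx$. Therefore
$$\pi=(\varphi_j\,dx)L_j,\qquad\varphi_j=\varphi_{j+1}(1+V_{j+1}\Gamma_j).$$

For fixed $\epsilon$, the kernels $S_I$ are bounded in $C^\infty$. Weak convergence and the spectral theorem give $\varphi_I=\varpi+O(\epsilon^2)+o(1)$ in $C^{d+4}$. Descending through the scales with (21) and (22), we get $|\varphi_j|_j\lesssim1$ and $\|\varphi_j-\varpi\|\lesssim2^{-j}+\epsilon+o(1)$. Since $\epsilon$ is arbitrary, for each fixed $j$ we have
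$$\|\varphi_j-\varpi\|\lesssim2^{-j}+o(1).\tag{25}$$

Moreover $\pi=(\varphi_0\,dx)\sum_rU^r$, where $U^r$ has norm $O(2^{-r})$ and range $O(rh)$. Hence
$$\sup_x\pi(B(x,h))\lesssim h^d.\tag{26}$$

Let $G$ be a compactly supported Lipschitz function on $T_yM$, and put $g(\exp_yhz)=G(z)$. Fix $j$ and $t=T4^j$. By stationarity,
$$\pi(g)-\int\varphi_jg=\pi\big((P^t-Q^t)g\big).$$
The function $(P^t-Q^t)g$ is supported within $O(th)$ of $y$. By Lemma 1(a) and (FC), it equals $(\kappa_y^{*t}-\check q_y^{*t})*G+o(1)$, uniformly in the coordinate $z$.

By (8), the sum over unit cubes of the suprema of the absolute value of this convolution is $O_G(\epsilon_t)$. So (26) bounds the right side above by $h^d(O_G(\epsilon_t)+o(1))$. Use (25), and let first $n$ and then $j$ tend to infinity. This gives
$$h^{-d}\pi(g)=\varpi(y)\int G+o(1).\tag{27}$$
The convergence is uniform in $y$, and in $G$ with fixed bounds on its support and Lipschitz norm.

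For a sample point $y$, stationarity gives
$$k\rho(y)\pi(\{y\})=\int k\rho(y)w(x,y)\,\pi(dx).$$
By (4) and the evenness of $\kappa_y$, the integrand for $x\ne y$ lies between two functions $g$ of the above kind, with $\int G$ arbitrarily close to $1$. The point $x=y$ changes this comparison by $O(\pi(\{y\}))$, which is $O(1/k)$ times the left side. Since $k=nh^d$, (27) yields
$$n\rho(y)\pi(\{y\})=\varpi(y)+o(1)$$
uniformly over the sample.

This holds for every choice of stationary distributions. So for large $n$ every stationary distribution charges every point, and the chain is irreducible. This completes the proof of the theorem. ∎

### Proof of the corollary

In model (K), $\mathcal L$ is a constant multiple of $\rho^{-2-2/d}\operatorname{div}(\rho^2\nabla\,\cdot)$. Hence $\varpi\propto\rho^{2+2/d}$, and the first assertion follows from (c).

It follows that the length assigned to an edge leaving $x$ is $(c'+o(1))r_k(x)$, where $r_k(x)$ is the distance to the $k$-th neighbour. Every such edge has geodesic length at most $(1+o(1))r_k(x)$. This gives the lower bound on path lengths.

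On $\Omega$ the sample is $o(h)$-dense. So from any vertex $x$ that does not have the target as a neighbour, some edge reduces the geodesic distance to the target by $(1-o(1))r_k(x)$. Following such edges gives the upper bound. ∎

## References

1. M. Ahues, A. Largillier, B. Limaye, *Spectral Computations for Bounded Operators*, Chapman & Hall/CRC, 2001.
2. R. Bauerschmidt, A simple method for finite range decomposition of quadratic forms and Gaussian fields, *Probab. Theory Related Fields* 157 (2013).
3. T. Berry, T. Sauer, Local kernels and the geometric structure of data, *Appl. Comput. Harmon. Anal.* 40 (2016); arXiv:1407.1426.
4. T. Bonis, Stein's method for steady-state diffusion approximation in Wasserstein distance, arXiv:2202.03928.
5. J. Bricmont, A. Kupiainen, Random walks in asymmetric random environments, *Comm. Math. Phys.* 142 (1991).
6. J. Calder, N. García Trillos, Improved spectral convergence rates for graph Laplacians on ε-graphs and k-NN graphs, *Appl. Comput. Harmon. Anal.* 60 (2022).
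7. S. Ethier, T. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
8. N. García Trillos, M. Gerlach, M. Hein, D. Slepčev, Error estimates for spectral convergence of the graph Laplacian on random geometric graphs toward the Laplace–Beltrami operator, *Found. Comput. Math.* 20 (2020).
9. T. Hashimoto, Y. Sun, T. Jaakkola, Metric recovery from directed unweighted graphs, AISTATS 2015; arXiv:1411.5720.
10. U. von Luxburg, M. Alamgir, Density estimation from unweighted k-nearest neighbor graphs: a roadmap, NIPS 2013.
11. M. Penrose, *Random Geometric Graphs*, Oxford University Press, 2003.
12. A.-S. Sznitman, O. Zeitouni, An invariance principle for isotropic diffusions in random environment, *Invent. Math.* 164 (2006).
13. D. Ting, L. Huang, M. Jordan, An analysis of the convergence of graph Laplacians, ICML 2010; arXiv:1101.5435.
14. L. Wu, A new modified logarithmic Sobolev inequality for Poisson point processes and several applications, *Probab. Theory Related Fields* 118 (2000).
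15. A. Yuan, J. Calder, B. Osting, A continuum limit for the PageRank algorithm, arXiv:2001.08973.
16. M. Zworski, *Semiclassical Analysis*, American Mathematical Society, 2012.
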